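\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem*{RULES}{Reduction Rules}
\newcommand{\LPD}{\textsc{$3$-Leaf Power Deletion}}

\begin{document}
\title{A simple polynomial kernel for $3$-leaf power deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $3$-leaf powers are the graphs that arise from forests by replacing nodes with cliques.
Ahn, Eiben, Kwon, and Oum proved that the problem of deleting at most $k$ vertices to obtain such a graph has a kernel with $O(k^{14})$ vertices, and Tsur lowered the bound to $O(k^6)$.
We give a short proof of their theorem, which also improves the bound.
Using four reduction rules, we turn an instance $(G,k)$ in polynomial time into an equivalent instance $(G',k')$ with $k'\leq k$ and $O(k^5)$ vertices.
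\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is an \emph{$\ell$-leaf power} if its vertices can be identified with the leaves of a tree so that its edges are exactly the pairs of leaves at distance at most $\ell$.
These graphs come from the work of Nishimura, Ragde, and Thilikos~\cite{NRT} on phylogenetic trees.
For $\ell=3$ they are well understood.
Dom, Guo, H\"uffner, and Niedermeier~\cite{DGHN} determined the forbidden induced subgraphs, and Brandst\"adt and Le~\cite{BL} described the graphs as forests of cliques.
This paper concerns the following problem, which is fixed-parameter tractable~\cite{DGHN}.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\LPD
\begin{description}[nosep]
\item[Input:] A graph $G$ and an integer $k\geq0$
\item[Parameter:] $k$
\item[Question:] Can $G$ be made a $3$-leaf power by deleting at most $k$ vertices?
\end{description}}}
\medskip

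Ahn, Eiben, Kwon, and Oum~\cite{AEKO} found the first polynomial kernel for this problem.
It has $O(k^{14})$ vertices and is based on seven reduction rules, a $1$-redundant modulator, and an analysis of how each forbidden subgraph can cross a complete split.
Tsur~\cite{Tsur3} later obtained $O(k^6)$ vertices.\footnote{We did not have access to the text of~\cite{Tsur3} and quote its result from~\cite{TsurP}. Some of our steps may have counterparts there.}
For deletion to the larger class of Ptolemaic graphs, Agrawal, Anand, and Saurabh~\cite{AAS} gave a kernel with $O(k^6)$ vertices.
Tsur~\cite{TsurP} improved it to $O(k^5)$, using ideas from~\cite{Tsur3} and passing through an annotated version of the problem.
We prove the following, which contains the main theorem of~\cite{AEKO}.

\begin{THM}\label{thm:main}
Given an instance $(G,k)$ of \LPD, one can compute in polynomial time an equivalent instance $(G',k')$ such that $k'\leq k$ and $G'$ has $O(k^5)$ vertices.
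\end{THM}

Here is the idea of the proof.
The sunflower lemma gives a set $Z$ of $O(k^5)$ vertices that represents all forbidden subgraphs on at most five vertices.
As long as we keep $Z$, only long induced cycles matter.
We find a set $S$ of $O(k)$ vertices whose deletion leaves a forest of cliques, and cut this forest greedily until each vertex of $S$ sees only a clique in each piece.
A vertex outside $Z$ can then be deleted if the long cycles through it have many detours, either through other pieces or through other single vertices.
Finally we shorten long paths of the forest and count what is left.

The simplification comes from never looking inside a small forbidden subgraph: the rules use only that it is connected and has at most five vertices.
One observation about twins, Lemma~\ref{lem:twin}, replaces the case analyses.
We need no redundant modulator, no splits, no expansion lemma, and no annotated problem.
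The only results we use without proof are two characterizations of $3$-leaf powers, the sunflower lemma, and the $2$-approximation for weighted feedback vertex set.

Several ingredients are borrowed.
From~\cite{AEKO} we take the construction of $S$, which we reprove, and the idea of shortening a path while keeping a smallest clique.
Our linked pairs are a simpler relative of their blocking pairs.
The set $Z$ is due to Fomin, Saurabh, and Villanger~\cite{FSV}, and rerouting a long cycle through a common neighbor is a known companion to it; see for instance Derbisz~\cite{Derbisz}.
Our first two rules adapt the treatment of flowers and of pairs in the feedback vertex set kernel of Bodlaender and van Dijk~\cite{BvD}.
The final count resembles those in~\cite{AAS,TsurP}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} states the algorithm.
Section~\ref{sec:sets} constructs the sets it uses, Section~\ref{sec:safe} shows that the rules are safe, and Section~\ref{sec:kernel} bounds the size of the output.
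Section~\ref{sec:conclu} closes with a question.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $N[v]$ for the closed neighborhood of $v$, and $G\setminus X$ for the result of deleting a vertex set $X$.
Two vertices $v,w$ are \emph{true twins} if $N[v]=N[w]$.
A \emph{hole} is an induced cycle on at least four vertices.
Vertices of forests are called \emph{nodes}.

\subsection{Parameterized problems and kernels}

Two instances are \emph{equivalent} if they have the same answer, and a reduction rule is \emph{safe} if it always produces an equivalent instance.
A \emph{kernel} computes in polynomial time an equivalent instance whose size is bounded in terms of $k$.
We use two standard tools.

\begin{THM}[Erd\H{o}s and Rado~\cite{ER}; see {\cite[Section~2.6]{book}}]\label{thm:sunflower}
Among more than $d!\,(k+1)^d$ distinct sets of size $d$, one can find in polynomial time $k+2$ sets whose pairwise intersections are all equal.
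\end{THM}

\begin{THM}[Bafna, Berman, and Fujito~\cite{BBF}]\label{thm:fvs}
In a graph with positive vertex weights, one can find in polynomial time a vertex set that meets all cycles and has at most twice the minimum weight of such a set.
\end{THM}

\subsection{Characterizations of $3$-leaf powers}

An \emph{obstruction} is a minimal graph, under taking induced subgraphs, that is not a $3$-leaf power.
It is \emph{small} if it has at most five vertices.
An obstruction \emph{of $G$} is an induced subgraph of $G$ that is an obstruction.
A \emph{modulator} of $G$ is a set $X$ such that $G\setminus X$ is a $3$-leaf power, or equivalently, a set meeting all obstructions of $G$.

\begin{THM}[Dom, Guo, H\"uffner, and Niedermeier~\cite{DGHN}]\label{thm:obs}
The obstructions are the holes and three connected graphs on five vertices (the bull, the dart, and the gem).
\end{THM}

A \emph{tree-clique decomposition} of $G$ consists of a forest $F$ and a partition of $V(G)$ into non-empty cliques $B_u$, $u\in V(F)$, called \emph{bags}, with the following property.
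For distinct nodes $u$ and $w$, all edges between $B_u$ and $B_w$ are present if $uw\in E(F)$, and none are present otherwise.
For a set or subgraph $U$ of $F$, let $B(U)$ be the union of the bags of its nodes.

\begin{THM}[Brandst\"adt and Le~\cite{BL}]\label{thm:forest}
The $3$-leaf powers are exactly the graphs with a tree-clique decomposition, and they can be recognized in polynomial time.
\end{THM}

Vertices in the same bag are true twins, and a clique meets at most two bags.
If $U$ is a subtree of $F$, then $G[B(U)]$ is connected.

\begin{LEM}\label{lem:twin}
In a $3$-leaf power, let $c$ be a common neighbor of distinct non-adjacent vertices $a$ and $b$.
Then every path from $a$ to $b$ contains a vertex $c'$ with $N[c']=N[c]$.
\end{LEM}
\begin{proof}
No two of $a,c,b$ are true twins, so their bags are distinct and form a path in the forest, in this order.
Hence the bag of $c$ separates $a$ from $b$.
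\end{proof}

\section{Overview}\label{sec:overview}

Suppose that $G\setminus S$ has a tree-clique decomposition with forest $F$, and let $s\in S$.
A subtree $U$ of $F$ is \emph{$s$-wide} if $B(U)$ contains two non-adjacent neighbors of $s$.
Each round of the algorithm starts from the following proposition, proved in Section~\ref{sec:sets}.

\begin{PROP}\label{prop:sets}
Given $(G,k)$ with $k>0$, one can in polynomial time either conclude that it is a no-instance or compute the following.
\begin{enumerate}[label=\rm(P\arabic*),ref=P\arabic*]
\item\label{PS} A modulator $S$ with $\abs{S}\leq7k$, and a tree-clique decomposition of $G\setminus S$ with forest $F$.
\item\label{PZ} A set $Z$ of $O(k^5)$ vertices, each lying in a small obstruction of $G$, such that every set of at most $k$ vertices meeting all small obstructions of $G[Z]$ meets all small obstructions of $G$.
\item\label{PT} For each $s\in S$, a set $T_s\subseteq V(F)$ such that no component of $F\setminus T_s$ is $s$-wide and $F$ has $\abs{T_s}$ pairwise disjoint $s$-wide subtrees.
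\end{enumerate}
\end{PROP}

Let $T:=\bigcup_{s\in S}T_s$.
The components of $F\setminus T$ are called \emph{pieces}, and the vertices in $S\cup B(T)$ are called \emph{terminals}.
Deleting the terminals from $G$ leaves one component $G[B(C)]$ for each piece $C$.
By (\ref{PT}), the neighbors of any $s\in S$ in $B(C)$ form a clique.

A piece $C$ \emph{links} distinct terminals $s$ and $t$ if both have neighbors in $B(C)$, and either $s$ and $t$ are non-adjacent or $G[B(C)\cup\{s,t\}]$ has a hole.
A piece is \emph{essential} if it links some pair that is linked by at most $k+2$ pieces in total.

A vertex is \emph{remote} if its distance to $S$ is at least $5$.
A small obstruction is connected and meets $S$, so it has no remote vertex.
In particular, no vertex of $Z$ is remote.

\begin{RULES}\leavevmode
\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
\item\label{R1} If $\abs{T_s}\geq k+2$ for some $s\in S$, then delete $s$ and decrease $k$ by one.
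\item\label{R2} If $v\in B(C)\setminus Z$ for a piece $C$ that is not essential, then delete $v$.
\item\label{R3} If $v\notin Z$ and, for every hole through $v$, the two neighbors of $v$ on the hole have at least $k+2$ common neighbors in $G$, then delete $v$.
\item\label{R4} Let $pxyq$ be a path of $F$ such that $x$ and $y$ have degree $2$ in $F$, all vertices of $B_x\cup B_y$ are remote, and $\abs{B_x}\geq\abs{B_y}$.
Delete $B_x$ and add all edges between $B_p$ and $B_y$.
\end{enumerate}
\end{RULES}

Note that (\ref{R3}) deletes every vertex outside $Z$ that lies on no hole.
The kernel is as follows.
\begin{enumerate}
\item If $k=0$, then output $(K_1,0)$ if $G$ is a $3$-leaf power, and $(C_4,0)$ if it is not.
\item Run Proposition~\ref{prop:sets}. If it reports a no-instance, then output $(C_4,0)$.
\item If some rule applies, then apply it once and return to Step~1. Otherwise output $(G,k)$.
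\end{enumerate}

\section{Small modulators and representative sets}\label{sec:sets}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
(\ref{PS})
Take a maximal family of disjoint small obstructions.
If it has more than $k$ members, then we have a no-instance.
Otherwise delete its at most $5k$ vertices, leaving a graph $G_0$ with no small obstruction.
Let $Q$ arise from $G_0$ by contracting each class of true twins to one vertex, weighted by the size of the class.

The graph $Q$ has no triangle.
Indeed, suppose that $G_0$ has a triangle containing no pair of true twins.
Some vertex is adjacent to one or two of its three vertices, and so distinguishes two of the three pairs.
Some vertex distinguishes the remaining pair.
We obtain an induced subgraph on at most five vertices in which the triangle still contains no true twins.
By Theorem~\ref{thm:forest}, this subgraph is not a $3$-leaf power, contrary to the choice of $G_0$.

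If $X$ is a modulator of $G$, then the classes contained in $X$ meet all cycles of $Q$.
Otherwise the other classes contain a hole of $Q$, and choosing a vertex outside $X$ from each of its classes gives a hole of $G\setminus X$.
So Theorem~\ref{thm:fvs} either shows that $(G,k)$ is a no-instance or gives classes of total size at most $2k$ whose deletion from $Q$ leaves a forest $F$.
Let $S$ consist of these classes and the vertices deleted at the start.
The remaining classes are the bags.

\smallskip
(\ref{PZ})
List the vertex sets of all small obstructions.
While more than $d!\,(k+1)^d$ listed sets have size $d$, for some $d\in\{4,5\}$, find $k+2$ of them as in Theorem~\ref{thm:sunflower} and discard one.
A set of size at most $k$ that meets the other $k+1$ must meet their common intersection, and hence meets the discarded set.
Let $Z$ be the union of the sets left at the end.

\smallskip
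(\ref{PT})
Root each component of $F$, and start with $T_s=\emptyset$.
As long as some node $u$ and its descendants in the current forest form an $s$-wide subtree, choose a deepest such $u$, add it to $T_s$, and remove that subtree.
The removed subtrees are disjoint.
A component of $F\setminus T_s$ lies either in the final forest or strictly below the root of a removed subtree.
In both cases it is not $s$-wide.
\end{proof}

\section{Safeness of the reduction rules}\label{sec:safe}

\subsection{(\ref{R1}) is safe}

It suffices to show that every modulator $X$ of size at most $k$ contains $s$.
Suppose that $s\notin X$.
By (\ref{PT}), there are disjoint $s$-wide subtrees $U_1$ and $U_2$ whose bags avoid $X$.
Then $J:=G[B(U_1)\cup B(U_2)\cup\{s\}]$ is a $3$-leaf power.
The connected set $B(U_1)$ contains two non-adjacent neighbors of $s$, so by Lemma~\ref{lem:twin} it contains a true twin $s'$ of $s$ in $J$.
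Hence $s'$ is adjacent to two non-adjacent vertices of $B(U_2)$, which lie in different bags.
Thus a node of $U_1$ has two neighbors in the subtree $U_2$, and $F$ has a cycle, a contradiction.
\qed

\subsection{(\ref{R2}) and (\ref{R3}) are safe}

Both rules delete a vertex $v\notin Z$, which cannot turn a yes-instance into a no-instance.
Conversely, let $X$ be a modulator of $G\setminus v$ with $\abs{X}\leq k$, and suppose that $G\setminus X$ has an obstruction $H$.
Then $H$ contains $v$.
Since $G[Z]$ is an induced subgraph of $G\setminus v$, the set $X$ meets all its obstructions.
By (\ref{PZ}), $H$ is not small, so it is a hole of length at least $6$.
We derive a contradiction for each rule.

\begin{proof}[Proof for (\ref{R2})]
The hole $H$ meets $S$, so it contains a terminal.
Let $P$ be the maximal subpath of $H$ that contains $v$ and no terminal, and let $s$ and $t$ be the terminals just before and after $P$ on $H$.
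Note that $V(P)\subseteq B(C)$.
If $s=t$, then $s\in S$ and the ends of $P$ are non-adjacent neighbors of $s$, contrary to (\ref{PT}).
So $s\neq t$.
If $s$ and $t$ are adjacent, then $V(H)=V(P)\cup\{s,t\}$.
Therefore $C$ links $s$ and $t$, whether or not they are adjacent.

As $C$ is not essential, at least $k+2$ other pieces link $s$ and $t$.
The bags of two of them, $C_1$ and $C_2$, avoid $X$.
If $s$ and $t$ are adjacent, then $G[B(C_1)\cup\{s,t\}]$ has a hole.
If not, then shortest paths from $s$ to $t$ through $B(C_1)$ and through $B(C_2)$ together form a hole.
In both cases the hole avoids $X\cup\{v\}$, a contradiction.
\end{proof}

\begin{proof}[Proof for (\ref{R3})]
The neighbors $a$ and $b$ of $v$ on $H$ have a common neighbor outside $X\cup\{v\}$.
Apply Lemma~\ref{lem:twin} in the $3$-leaf power $G\setminus(X\cup\{v\})$ to the path $H\setminus v$.
It shows that this path contains a common neighbor of $a$ and $b$.
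This is impossible in a hole of length at least $6$.
\end{proof}

\subsection{(\ref{R4}) is safe}

Let $G'$ be the new graph, so that $G'\setminus B_y=G\setminus(B_x\cup B_y)$.
Contracting $xy$ in $F$ gives a tree-clique decomposition of $G'\setminus S$, so $S$ is a modulator of $G'$.
The vertices of $B_p\cup B_q$ are at distance at least $4$ from $S$ in $G$, so the vertices of $B_y$ remain remote in $G'$.
Hence every obstruction of $G$ or $G'$ that meets $B_x\cup B_y$ is a hole.
All other obstructions are common to the two graphs.

A vertex of a hole has two non-adjacent neighbors on it.
Thus a hole of $G$ meeting $B_x\cup B_y$ passes through $B_p,B_x,B_y,B_q$ in order, with exactly one vertex in each.
Skipping its vertex in $B_x$ gives a hole of $G'$, since $B_p$ and $B_q$ have no edge between them.
Likewise, a hole of $G'$ meeting $B_y$ passes through $B_p,B_y,B_q$ with exactly one vertex in each, and inserting any vertex of $B_x$ gives a hole of $G$.

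It follows that every modulator of $G'$ is a modulator of $G$.
It also follows that if $X$ is a modulator of $G$ with $B_x\not\subseteq X$, then $X\setminus B_x$ is a modulator of $G'$.
If instead $B_x\subseteq X$, then $(X\setminus B_x)\cup B_y$ is a modulator of $G'$, and it is no larger than $X$.
\qed

\section{A polynomial kernel}\label{sec:kernel}

In this section $k>0$ and no rule applies to $(G,k)$.
By (\ref{R1}), each $T_s$ has at most $k+1$ nodes, so $\abs{T}=O(k^2)$.

\subsection{The number of pieces}

\begin{PROP}\label{prop:pieces}
There are $O(k^3)$ essential pieces.
\end{PROP}
\begin{proof}
For each essential piece $C$, fix a pair $s,t$ that is linked by $C$ and by at most $k+2$ pieces in total.
Up to exchanging $s$ and $t$, one of the following holds.
\begin{itemize}
\item \emph{$s,t\in B(T)$.}
As $G\setminus S$ has no hole, $s$ and $t$ are non-adjacent and so lie in different bags.
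Thus $C$ is adjacent to two nodes of $T$, and with $F$ rooted, one of them has its parent in $C$.
There are at most $\abs{T}$ such pieces.

\item \emph{$s\in S$ and $t\in B_u$ for some $u\in T\setminus T_s$.}
The pieces adjacent to $u$ all lie in one component of $F\setminus T_s$.
By (\ref{PT}), at most one of them has a neighbor of $s$ in its bags.
There are at most $\abs{S}\abs{T}$ such pieces.

\item \emph{$s\in S$ and $t\in S\cup B(T_s)$.}
For $t\in B(T_s)$, the set of pieces linking $s$ and $t$ depends only on $s$, the bag of $t$, and whether $st$ is an edge.
So each $s$ gives at most $\abs{S}+2\abs{T_s}=O(k)$ different sets, and we count only those with at most $k+2$ members.
There are $O(k^3)$ such pieces.\qedhere
\end{itemize}
\end{proof}

\subsection{The number of bags}

Let $F_0$ be the subforest of $F$ induced by $T$ and the nodes of the essential pieces.
A \emph{contact} is a pair $(s,u)\in S\times V(F_0)$ such that $s$ has a neighbor in $B_u$.
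Each $s\in S$ sees a clique in each piece, and a clique meets at most two bags.
So Proposition~\ref{prop:pieces} shows that there are $O(k^4)$ contacts.

Let $K$ consist of $T$ and the nodes that occur in contacts.
Then $\abs{K}=O(k^4)$, and by construction,
\begin{equation}\label{eq:closed}
\text{if $u\in V(F_0)\setminus K$, then every neighbor of a vertex of $B_u$ lies in $B(F_0)$.}
\end{equation}
In each component of $F_0$ that meets $K$, take the smallest subtree containing all its nodes of $K$.
Let $F_1$ be the union of these subtrees.
Every path of $F_0$ between two nodes of $F_1$ lies in $F_1$, and every node of degree at most $1$ in $F_1$ belongs to $K$.

\begin{PROP}\label{prop:bags}
Every vertex outside $S\cup Z$ lies in $B(F_1)$, and $F_1$ has $O(k^4)$ nodes.
\end{PROP}
\begin{proof}
Let $v\in B_u\setminus Z$.
By (\ref{R2}), $u$ is a node of $F_0$, and we may assume that $u\notin K$.
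By (\ref{R3}), $v$ lies on a hole, and this hole meets $S$.
Follow it from $v$ in both directions.
By \eqref{eq:closed}, each direction stays in $B(F_0)$ until it first reaches $B(K)$, where we stop.
This gives an induced path with at least three vertices.
Such a path has no true twins, so its vertices lie in distinct bags.
Their nodes form a path of $F_0$ through $u$ with both ends in $K$.
Hence $u\in V(F_1)$.

Let $L$ consist of $K$ and the nodes of degree at least $3$ in $F_1$.
A forest has at least as many leaves as nodes of degree at least $3$, so $\abs{L}\leq2\abs{K}$.
The components of $F_1\setminus L$ are paths of nodes of degree $2$ in $F_1$.
They correspond to distinct edges of a forest on $L$, so there are at most $\abs{L}$ of them.
It remains to show that each has at most nine nodes.

Suppose that one contains a path with ten nodes, and let $x$ and $y$ be its two middle nodes.
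They are at distance at least $5$ from $K$ in $F_1$, and hence also in $F_0$.
By \eqref{eq:closed}, every vertex of $B_x\cup B_y$ is at distance at least $6$ from $S$ in $G$.
So the bags of $x$, $y$, and all their neighbors in $F$ consist of remote vertices, and therefore avoid $Z$.
By the first paragraph, all these nodes belong to $F_1$.
Thus $x$ and $y$ have degree $2$ in $F$, and (\ref{R4}) applies, a contradiction.
\end{proof}

\subsection{A proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rules are safe, never increase $k$, and each deletes a vertex.
So the algorithm outputs an equivalent instance after at most $\abs{V(G)}+1$ rounds.
Non-adjacent neighbors $a,b$ of a vertex $v$ are its neighbors on some hole if and only if they are joined by a path in $G\setminus(N[v]\setminus\{a,b\})$.
This test lets us check (\ref{R2}) and (\ref{R3}) in polynomial time, and the other two rules are immediate.

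Steps~1 and~2 output graphs of constant size, so consider an instance $(G,k)$ output in Step~3.
We have $\abs{S\cup Z}=O(k^5)$.
For each vertex $v\notin S\cup Z$, rule (\ref{R3}) provides non-adjacent neighbors $a$ and $b$ of $v$ that have at most $k+1$ common neighbors.
Let $B_u$ be the bag of $v$.
Then $u\in V(F_1)$ by Proposition~\ref{prop:bags}.
Every neighbor of $v$ outside $S$ has all of $B_u$ in its closed neighborhood, and $N[a]\cap N[b]$ is exactly the set of common neighbors of $a$ and $b$.
We count the vertices $v$ according to $\{a,b\}\cap S$.
\begin{itemize}
\item If $a,b\notin S$, then $\abs{B_u}\leq k+1$. There are $O(k^4)$ choices of $u$.
\item If $a\in S$ and $b\notin S$, then $v$ is one of at most $k+1$ neighbors of $a$ in $B_u$. There are $O(k^4)$ choices of the contact $(a,u)$.
\item If $a,b\in S$, then $v$ is one of their at most $k+1$ common neighbors. There are $O(k^2)$ choices of $a$ and $b$.
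\end{itemize}
Altogether, $G$ has $O(k^5)$ vertices.
\end{proof}

\section{Conclusions}\label{sec:conclu}

Setting aside a representative set for the small obstructions reduces the kernelization of \LPD\ to a few arguments about holes and forests, and gives a kernel with $O(k^5)$ vertices.
Two terms in our count have order $k^5$: the set $Z$, and the $O(k^4)$ nodes and contacts that each account for up to $k+1$ vertices.
Can both be reduced, so as to give a kernel with $O(k^4)$ vertices?

\end{document}
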